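\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\upshape}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\For}{\mathbf{For}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Cppo}{\mathbf{Cppo}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\inj}[1]{\mathsf{in}_{#1}}
\newcommand{\hy}{\mathsf{hy}}
\newcommand{\fold}{\text{\textexclamdown}}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\elim}[1]{#1{\setminus}\epsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\ze}{\mathsf{z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Esc}{Esc}
\DeclareMathOperator{\colim}{colim}

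\begin{document}

\title{Killing Epsilons without an Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Canonical Fixpoints and the Double Dagger Law}
\institute{}
\maketitle

\begin{abstract}
Bonchi, Milius, Silva and Zanasi gave a coalgebraic semantics to systems with internal transitions and proved that eliminating those transitions is sound in categories enriched in cpos. They asked whether the coincidence of initial algebras and final coalgebras already yields the double dagger law, on which their proof rests. We prove that elimination is sound whenever the two sides of the statement are defined, with no enrichment, and that the coincidence implies the double dagger law for every free monad. For general monads the answer is negative: we construct an accessible monad on a locally presentable category that has the coincidence and violates the law. The same example shows that elimination can be unsound for a quotient of a free monad.
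\end{abstract}

\section{Introduction}

An internal transition, or $\epsilon$-transition, changes the state of a system without being observed. A trace semantics should ignore such transitions, and a procedure that removes them should preserve the semantics. Bonchi, Milius, Silva and Zanasi~\cite{BMSZ14,BMSZ15} made this precise for coalgebras $e\colon X\to X+FX$. They read $e$ as a recursive equation in two ways. Solving it in the free monad $F^*$ gives its semantics $\bb e$, and solving it in an exception monad gives a system $\elim e\colon X\to FX$ without internal transitions. Each solution is a map into a final coalgebra followed by a map out of an initial algebra, so these two objects have to coincide. The main theorem of~\cite{BMSZ14} is the equation $\bb{\elim e}=\bb e$.

That theorem assumes a $\Cppo$-enriched category and locally continuous functors. The order provides (a) the coincidence just mentioned and (b) the \emph{double dagger law}, which says that two nested loops can be merged into one. Only (a) is needed to state the theorem. In \cite[Sect.~6]{BMSZ14} the authors ask whether, and under which conditions, (a) implies (b), since the theory could then dispense with the order.

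The order is a real restriction. Suppose that we want to know whether a word has no accepting run ($0$), finitely many ($1$) or infinitely many ($\infty$). From a final state with an $\epsilon$-loop, the empty word has infinitely many runs. The coalgebraic semantics does return $\infty$, but the finite approximations are $0,1,1,\dots$, so this value is not their supremum.

We prove three results.
\begin{enumerate}
\item The equation $\bb{\elim e}=\bb e$ holds in every category with finite coproducts in which the two coincidences needed to define it hold (Theorem~\ref{th:sound}).
\item For free monads, (a) implies (b) (Theorem~\ref{th:free}).
\item In general (a) does not imply (b), even for accessible monads on locally presentable categories. Moreover, the first result becomes false if $F^*$ is replaced by a quotient monad (Theorem~\ref{th:counter}).
\end{enumerate}
The positive results come from one half of the double dagger law that always holds: each side of the law solves the equation that defines the other side. The counterexample shows that the two sides can nevertheless differ, because a solution may remember how fast its loop ran.

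The closest earlier work is by Simpson and Plotkin~\cite{SP00}, who derive iteration operators from ``sufficiently many bifree algebras'' in the dual setting. In our notation, condition (a) for a monad $T$ concerns the functors $Z\mapsto T(Z+Y)$, whereas their hypothesis also requires the coincidence for $Z\mapsto T(Z+Z+Y)$. Our results show that this extra requirement can be dropped for free monads and cannot be dropped in general.

\paragraph{Synopsis.} Section~\ref{sec:prelim} fixes the background and Section~\ref{sec:mot} develops the example above. Section~\ref{sec:theory} contains the positive results. Section~\ref{sec:quot} treats quotient monads and gives the counterexample. Auxiliary statements are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a category with finite coproducts. We write $\inl,\inr,\inj i$ for injections and $\nabla$ for codiagonals, and we suppress the associativity and unit isomorphisms of $+$.

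\subsection{Monads}

For a monad $(T,\eta,\mu)$ and $f\colon X\to TY$ we put $f^\sharp=\mu\circ Tf$. An endofunctor $F$ \emph{has free algebras} if each functor $Y+F(-)$ has an initial algebra
$[\eta_Y,\tau_Y]\colon Y+FF^*Y\to F^*Y$. This morphism is invertible by Lambek's lemma. The objects $F^*Y$ form the free monad on $F$, with universal arrow $\kappa=\tau\circ F\eta\colon F\To F^*$, and $f^\sharp\circ\tau=\tau\circ Ff^\sharp$.

\subsection{Canonical fixpoints}

A \emph{canonical fixpoint}~\cite{Freyd} of an endofunctor $G$ is an initial algebra $\iota\colon GI\to I$ whose inverse is a final coalgebra. A coalgebra $c\colon X\to GX$ and an algebra $\alpha\colon GZ\to Z$ then determine homomorphisms $!_c\colon X\to I$ and $\fold_\alpha\colon I\to Z$. Their composite $h=\hy_G(c,\alpha)$, known as a hylomorphism~\cite{MFP91}, satisfies $h=\alpha\circ Gh\circ c$. For a coalgebra morphism $u\colon(X',c')\to(X,c)$ and an algebra morphism $v\colon(Z,\alpha)\to(Z',\alpha')$, the universal properties give
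\begin{equation}\label{eq:fusion}
v\circ\hy_G(c,\alpha)\circ u=\hy_G(c',\alpha').
\end{equation}

Let $\overline\C$ be the idempotent completion of $\C$. It has finite coproducts, which the full embedding $\C\to\overline\C$ preserves, and endofunctors and natural transformations extend to it. The following facts are presumably folklore.

\begin{lemma}\label{lem:retract}
\begin{enumerate}
\item The embedding $\C\to\overline\C$ preserves canonical fixpoints.
\item If idempotents split, every retract of an endofunctor with a canonical fixpoint has a canonical fixpoint.
\end{enumerate}
\end{lemma}

\subsection{Monads with fixpoint operators}

An \emph{equation morphism} for a monad $T$ is a morphism $e\colon X\to T(X+Y)$, and $Y$ is its \emph{parameter}. For $s\colon X\to TY$ we write $\hat s=[s,\eta_Y]^\sharp\colon T(X+Y)\to TY$. We say that $s$ \emph{solves} $e$ if $s=\hat s\circ e$.

\begin{definition}
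An object $Y$ is \emph{$T$-admissible} if $T(\Id+Y)$ has a canonical fixpoint. In that case the \emph{canonical solution}~\cite{BMSZ14} of $e\colon X\to T(X+Y)$ is
\[ e^\dagger=\hy_{T(\Id+Y)}\big(e,[\id_{TY},\eta_Y]^\sharp\big)\colon X\to TY. \]
The monad $T$ has the \emph{coincidence property} if every object is $T$-admissible.
\end{definition}

Clearly $e^\dagger$ solves $e$. For $g\colon V\to TY$, the morphism $g^\sharp$ is a $T(\Id+V)$-algebra morphism from $[\id,\eta_V]^\sharp$ to $[\id,g]^\sharp$. So if $V$ is admissible and $e\colon X\to T(X+V)$, then \eqref{eq:fusion} gives
\begin{equation}\label{eq:param}
\hy_{T(\Id+V)}\big(e,[\id_{TY},g]^\sharp\big)=g^\sharp\circ e^\dagger .
\end{equation}
For the identity monad we write $\ddagger$ in place of $\dagger$. Thus $d\colon X\to X+E$ has the canonical solution $d^\ddagger\colon X\to E$ when $E$ is $\Id$-admissible.

The \emph{double dagger law}~\cite{BE93} states that every $e\colon X\to T(X+X+Y)$ satisfies
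\[ e^{\dagger\dagger}=\big(T(\nabla+Y)\circ e\big)^\dagger , \]
where the inner dagger on the left is taken with parameter $X+Y$.

\section{Motivating example}\label{sec:mot}

Let $\mathbb S=\{0,1,\infty\}$ be the complete semiring obtained from $\mathbb N\cup\{\infty\}$ by identifying all positive integers. So $1+1=1$, while an infinite sum of $1$'s is $\infty$. Let $\C$ be the category of sets and arbitrary $\mathbb S$-valued matrices; its coproducts are disjoint unions.

For sets $K$ and $E$, the functor $K\times\Id+E$ on $\C$ has the initial algebra $K^*\times E$, because the rows of a homomorphism are determined by induction on words. Transposition is an isomorphism $\C\cong\C^\op$ that commutes with this functor and inverts bijections. Hence the initial algebra is a canonical fixpoint. For $FX=A\times X+1$ we have $F^*X=A^*\times X+A^*$, so both $F^*$ and $\Id$ have the coincidence property.

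A nondeterministic automaton with $\epsilon$-transitions is a $\{0,1\}$-valued matrix $e\colon X\to X+FX$. The semantics $\bb e=([\eta,\kappa]\circ e)^\dagger\colon X\to A^*$ sums over accepting runs. It therefore tells whether a word has no, finitely many or infinitely many of them.

No choice of order brings this example under the assumptions of~\cite{BMSZ14}. Those assumptions include left-strict composition, which forces $\bot$ to be the zero matrix, and they imply that $\bb e$ is the supremum of the iterates starting from $\bot$ \cite[Sect.~4]{BMSZ14}. For a single final state with an $\epsilon$-loop the iterates are constant from the first step on, with weight $1$ for the empty word, whereas $\bb e$ gives it weight $\infty$. The results below do apply to this example.

\section{Canonical Fixpoint Solutions}\label{sec:theory}

Our replacement for reasoning with approximations is the next lemma. Informally, if some occurrences of the variables in an equation are replaced by their canonical values, the canonical solution does not change. The transformation $\theta$ selects these occurrences.

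\begin{lemma}[Substitution Lemma]\label{lem:subst}
Let $G$ and $H$ be endofunctors with canonical fixpoints, $X$ an object and $\theta\colon G\To H(X+\Id)$ a natural transformation. Given $d\colon X\to GX$ and $\alpha\colon HZ\to Z$, put $h=\hy_H(H\nabla\circ\theta_X\circ d,\ \alpha)$. Then
\[ h=\hy_G\big(d,\ \alpha\circ H[h,\id_Z]\circ\theta_Z\big). \]
\end{lemma}
\begin{proof}
Let $j\colon HJ\to J$ be the canonical fixpoint of $H$. Put $c=H\nabla\circ\theta_X\circ d$, $u={!_c}$ and $v=\fold_\alpha$, so that $h=v\circ u$. Consider the $G$-algebra $\beta=j\circ H[u,\id_J]\circ\theta_J$ on $J$ and let $k=\hy_G(d,\beta)$. By naturality of $\theta$ and the definition of $u$,
\[ k=j\circ H[u,k]\circ\theta_X\circ d,\qquad u=j\circ Hu\circ c=j\circ H[u,u]\circ\theta_X\circ d . \]
So $[u,k]$ and $[u,u]$ are both $H$-coalgebra morphisms from
$[H\inl\circ c,\ \theta_X\circ d]\colon X+X\to H(X+X)$ to the final coalgebra. Hence $k=u$. Moreover,
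\[ v\circ\beta=\alpha\circ H[h,v]\circ\theta_J=\big(\alpha\circ H[h,\id_Z]\circ\theta_Z\big)\circ Gv . \]
By \eqref{eq:fusion}, the right-hand side of the claim equals $v\circ k=v\circ u=h$. \qed
\end{proof}

Taking $H\inr\circ\theta$ for a transformation $\theta\colon G\To H$, we recover the familiar shift law
\begin{equation}\label{eq:shift}
\hy_H(\theta_X\circ d,\alpha)=\hy_G(d,\alpha\circ\theta_Z).
\end{equation}
It yields the following standard properties; see \cite{SP00,Uustalu} for the first two and \cite{BMSZ14} for the third.

\begin{proposition}\label{prop:laws}
Let $e\colon X\to T(X+Y)$, and assume that all parameters below are admissible for the monad concerned.
\begin{enumerate}
\item \emph{Naturality:} $g^\sharp\circ e^\dagger=([\eta\circ\inl,T\inr\circ g]^\sharp\circ e)^\dagger$ for $g\colon Y\to TY'$.
\item \emph{Uniformity:} if $e'\colon X'\to T(X'+Y')$ and $e'\circ u=T(u+v)\circ e$, then $e'^\dagger\circ u=Tv\circ e^\dagger$.
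\item \emph{Factorisation:} $\gamma_Y\circ e^\dagger=(\gamma_{X+Y}\circ e)^\dagger$ for every monad morphism $\gamma\colon T\To T'$.
\end{enumerate}
\end{proposition}

The full strength of Lemma~\ref{lem:subst} gives half of the double dagger law.

\begin{proposition}\label{prop:half}
Let $e\colon X\to T(X+X+Y)$, with $Y$ and $X+Y$ $T$-admissible. Then $(T(\nabla+Y)\circ e)^\dagger$ solves $e^\dagger$, and $e^{\dagger\dagger}$ solves $T(\nabla+Y)\circ e$.
\end{proposition}
\begin{proof}
Put $a=(T(\nabla+Y)\circ e)^\dagger$. Apply Lemma~\ref{lem:subst} to $G=T(\Id+X+Y)$ and $H=T(\Id+Y)$, with $\theta$ exchanging the first two summands. Together with \eqref{eq:param} this gives
$a=\hy_G(e,[\id,[a,\eta]]^\sharp)=\hat a\circ e^\dagger$.
For the second claim put $c=e^\dagger$ and $b=c^\dagger$. Then
\begin{equation}\label{eq:bc}
\hat b\circ\hat c=[\hat b\circ c,\ \hat b\circ\eta]^\sharp=[b,b,\eta]^\sharp=\hat b\circ T(\nabla+Y),
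\end{equation}
and so $b=\hat b\circ\hat c\circ e=\hat b\circ T(\nabla+Y)\circ e$. \qed
\end{proof}

\begin{corollary}\label{cor:least}
In this situation the double dagger law holds for $e$ if $e^\dagger$ or $T(\nabla+Y)\circ e$ has only one solution. It also holds if canonical solutions are least solutions for some partial order on $\C(X,TY)$.
\end{corollary}

\subsection{Systems with Internal Behavior}

We proceed in three steps. We relate the operators $\dagger$ and $\ddagger$ for an arbitrary monad, deduce soundness, and then prove the double dagger law for free monads.

\paragraph{\bf \S 1: Removing internal steps.} Consider an equation that first either moves silently to another variable or exits to an object $E$. Its canonical solution also solves the equation in which the silent moves have been iterated away.

\begin{proposition}\label{prop:elim}
Let $V$ be $T$-admissible and $E$ be $\Id$-admissible. Let $d\colon X\to X+E$ and $g\colon E\to T(X+V)$. Then $([\eta\circ\inl,g]\circ d)^\dagger$ solves $g\circ d^\ddagger$.
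\end{proposition}
\begin{proof}
Write $h=([\eta\circ\inl,g]\circ d)^\dagger$. Apply Lemma~\ref{lem:subst} to $G=\Id+E$, $H=T(\Id+V)$ and
\[ \theta_Z=[\eta\circ\inj2,\ T[\inj1,\inj3]\circ g]\colon Z+E\to T(X+Z+V). \]
Since $H\nabla\circ\theta_X=[\eta\circ\inl,g]$, we get $h=\hy_G(d,[\id,\hat h\circ g])$. By \eqref{eq:param} for the identity monad, this is $\hat h\circ g\circ d^\ddagger$. \qed
\end{proof}

\paragraph{\bf \S 2: Soundness.} An equation morphism $X\to F^*(X+Y)$ is \emph{guarded} if it factors through $[\eta\circ\inr,\tau]\colon Y+FF^*(X+Y)\to F^*(X+Y)$. The next lemma is the Solution Theorem of \cite{AAMV03,Moss01}, combined with the observation that admissibility makes $F^*Y$ a final coalgebra.

\begin{lemma}\label{lem:guard}
If $Y$ is $F^*$-admissible, every guarded $X\to F^*(X+Y)$ has exactly one solution.
\end{lemma}

\begin{assumption}\label{ass:main}
The endofunctor $F$ on $\C$ has free algebras, $X$ is an object, and the two functors $F^*$ and $\Id+FX$ have canonical fixpoints.
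\end{assumption}

In other words, $0$ is $F^*$-admissible and $FX$ is $\Id$-admissible. This is just what the definitions of~\cite{BMSZ14} require. For $e\colon X\to X+FX$ they read
\[ \bar e=[\eta,\kappa]\circ e,\qquad \bb e=\bar e^{\,\dagger},\qquad \elim e=e^\ddagger,\qquad \bb{\elim e}=(\kappa\circ e^\ddagger)^\dagger . \]
The enriched assumptions of~\cite{BMSZ14} imply Assumption~\ref{ass:main} by Freyd's theorem~\cite{Freyd}.

\begin{theorem}[Soundness without enrichment]\label{th:sound}
Under Assumption~\ref{ass:main}, every $e\colon X\to X+FX$ satisfies $\bb{\elim e}=\bb e$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:elim}, with $T=F^*$, $V=0$, $d=e$ and $g=\kappa_X$, shows that $\bb e$ solves $\kappa\circ e^\ddagger$. By definition $\bb{\elim e}$ solves it too. Since $\kappa=\tau\circ F\eta$, this equation is guarded, and Lemma~\ref{lem:guard} applies. \qed
\end{proof}

\paragraph{\bf \S 3: The double dagger law for free monads.} We first treat the identity monad, for which no guardedness is available. The idea is to attach to each state a counter for the rounds of the outer loop, so that finality identifies the solution. It resembles the use of a natural numbers object in~\cite{SP00}.

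\begin{lemma}\label{lem:pure}
Let $\E$ be a class of $\Id$-admissible objects that contains the codomain of a morphism whenever it contains the domain. If $E\in\E$ and $d\colon X\to X+X+E$, then $d^{\ddagger\ddagger}=((\nabla+E)\circ d)^\ddagger$.
\end{lemma}
\begin{proof}
We may assume $X\in\E$. Indeed, put $X'=X+E\in\E$ and
\[ d'=[(\inl+\inl+E)\circ d,\ \inj3]\colon X'\to X'+X'+E . \]
By uniformity, both sides of the law for $d'$ restrict along $\inl$ to the corresponding sides for $d$.

For $V\in\E$ let $[\su,\ze]\colon N_V+V\to N_V$ be the canonical fixpoint of $\Id+V$; note that $N_V\in\E$. Let $\sigma=\fold_\nabla\colon N_V\to V$, so that $\sigma\circ\ze=\id$ and $\sigma\circ\su=\sigma$. By initiality there is a unique $\tilde d\colon N_X\to N_X+N_X+N_E$ with
\[ \tilde d\circ\ze=(\ze+\su\circ\ze+\ze)\circ d,\qquad \tilde d\circ\su=(\su+\su+\su)\circ\tilde d . \]
We have $(\sigma+\sigma+\sigma)\circ\tilde d=d\circ\sigma$ by initiality, since both sides restrict to $d$ along $\ze$ and are unchanged by precomposition with $\su$. Put $a=((\nabla+E)\circ d)^\ddagger$ and $\tilde a=((\nabla+N_E)\circ\tilde d)^\ddagger$. Uniformity turns the three equations for $\tilde d$ into
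\[ \tilde d^{\,\ddagger}\circ\ze=(\su\circ\ze+\ze)\circ d^\ddagger,\qquad \tilde a\circ\su=\su\circ\tilde a,\qquad \sigma\circ\tilde a=a\circ\sigma . \]
By Proposition~\ref{prop:half}, $\tilde a=[\tilde a,\id]\circ\tilde d^{\,\ddagger}$. Therefore
\[ \tilde a\circ\ze=[\tilde a\circ\su\circ\ze,\ \ze]\circ d^\ddagger=[\su,\ze]\circ(\tilde a\circ\ze+E)\circ d^\ddagger , \]
which says that $\tilde a\circ\ze={!_{d^\ddagger}}$. Hence $d^{\ddagger\ddagger}=\sigma\circ\tilde a\circ\ze=a\circ\sigma\circ\ze=a$. \qed
\end{proof}

The coincidence property of a free monad supplies such a class $\E$.

\begin{lemma}\label{lem:class}
If $F^*$ has the coincidence property, then every object of $\overline\C$ that receives a morphism from $F^*0$ is $\Id$-admissible in $\overline\C$.
\end{lemma}

\begin{theorem}[Free monads]\label{th:free}
Let $\C$ have finite coproducts and let $F\colon\C\to\C$ have free algebras. If $F^*$ has the coincidence property, then its canonical solutions satisfy the double dagger law.
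\end{theorem}
\begin{proof}
Write $T=F^*$ and let $e\colon X\to T(X+X+Y)$. We show that both sides of the law solve the same guarded equation. Put $E=Y+FT(X+X+Y)$ and $g=[\eta\circ\inj3,\tau]\colon E\to T(X+X+Y)$. Since $[\eta,\tau]$ is invertible, there is $d\colon X\to X+X+E$ with
\[ e=[\eta\circ\inj1,\ \eta\circ\inj2,\ g]\circ d . \]
We compute in $\overline\C$, where objects of $\C$ remain $T$-admissible and their canonical solutions are unchanged (Lemma~\ref{lem:retract}). Let $\E$ consist of the objects that receive a morphism from $T0$. It contains $E$, because $T0\cong FT0$. By Lemmas~\ref{lem:pure} and~\ref{lem:class} we can define
\[ p=d^{\ddagger\ddagger}=((\nabla+E)\circ d)^\ddagger\colon X\to E . \]
This is a morphism of $\C$, as the embedding is full. With $g'=T(\nabla+Y)\circ g$, the equation morphism $g'\circ p\colon X\to T(X+Y)$ is guarded.

We have $T(\nabla+Y)\circ e=[\eta\circ\inl,g']\circ(\nabla+E)\circ d$. By Proposition~\ref{prop:elim}, its canonical solution solves $g'\circ p$.

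Now put $c=e^\dagger$ and $b=c^\dagger$. Proposition~\ref{prop:elim}, applied with $X+E$ in place of $E$, gives
\[ c=\hat c\circ[\eta\circ\inj2,g]\circ d^\ddagger=[\eta\circ\inl,\ \hat c\circ g]\circ d^\ddagger . \]
A second application, followed by \eqref{eq:bc}, gives $b=\hat b\circ\hat c\circ g\circ d^{\ddagger\ddagger}=\hat b\circ g'\circ p$. So $b$ solves $g'\circ p$ as well, and Lemma~\ref{lem:guard} concludes the proof. \qed
\end{proof}

\begin{remark}
Together with Proposition~\ref{prop:laws}, the theorem says that $F^*$ is a complete Elgot monad. The reduction to a guarded equation in its proof follows Goncharov, Schr\"oder, Rauch and Jakob~\cite{GSRJ18}. They show that adding free operations coinductively to a complete Elgot monad yields another one. In their work the laws for the base monad are a hypothesis; here they are derived, in Lemmas~\ref{lem:pure} and~\ref{lem:class}.
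\end{remark}

\section{Quotient Semantics}\label{sec:quot}

Let $\gamma\colon F^*\To Q$ be a monad morphism, and let $0$ be $Q$-admissible. The \emph{quotient semantics}~\cite{BMSZ14} of $e\colon X\to X+FX$ and of $\elim e$ is given by
\[ \bb e_\sim=(\gamma\circ\bar e)^\dagger,\qquad \bb{\elim e}_\sim=(\gamma\circ\kappa\circ e^\ddagger)^\dagger . \]

\begin{corollary}\label{cor:quot}
Under Assumption~\ref{ass:main}, $\bb{\elim e}_\sim=\bb e_\sim$. If $F^*$ and $Q$ have the coincidence property and the components of $\gamma$ are split epimorphisms, then $Q$ satisfies the double dagger law.
\end{corollary}
\begin{proof}
Apply $\gamma$ to the equations of Theorems~\ref{th:sound} and~\ref{th:free} and use factorisation. In the second case, every equation morphism for $Q$ factors through $\gamma$. \qed
\end{proof}

The quotient semantics is defined even if $F^*$ has no canonical fixpoint. One may therefore hope that a hypothesis on $Q$ alone suffices. It does not.

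\begin{theorem}[Counterexample]\label{th:counter}
There are a locally presentable category $\C$ and an accessible monad $Q$ on $\C$ such that $Q$ and $\Id$ have the coincidence property, and:
\begin{enumerate}
\item the double dagger law fails for some $X\to Q(X+X)$;
\item for $F=Q$ and the monad quotient $\gamma\colon F^*\To Q$ with $\gamma\circ\kappa=\id$, some $e\colon X\to X+FX$ has $\bb{\elim e}_\sim\neq\bb e_\sim$.
\end{enumerate}
\end{theorem}

We construct the dual situation, a comonad $L$ on a complete category $\D$, and obtain local presentability at the end.

\subsection{A comonad on forests}

A \emph{forest} is a poset in which the strict predecessors of each node $u$ form a finite chain; their number is the \emph{depth} $\dep u$. A \emph{branch} is an infinite chain $\beta_0<\beta_1<\cdots$ with $\dep\beta_i=i$. A \emph{map of forests} is a partial monotone map with down-closed domain. Let $\For$ be the essentially small category of countable forests with countably many branches.

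An \emph{exhaustion} of $U$ is a sequence of down-sets $U_0\subseteq U_1\subseteq\cdots$ with union $U$. It comes with partial identities $r_n\colon U\to U_n$ and $U_{n+1}\to U_n$. Let $\D$ be the full subcategory of $[\For,\Sets]$ on the functors $Z$ such that
\begin{itemize}
\item $Z(\emptyset)$ is a singleton, and
\item $Z(U)=\lim_n Z(U_n)$ for every exhaustion.
\end{itemize}
It is closed under pointwise limits. We write $g_*$ for $Z(g)$. The map $\emptyset\to U$ determines an element $\bot\in Z(U)$, which all natural transformations preserve.

With $\up u=\{v\mid v\ge u\}$, define
\[ LZ(U)=\{\bot\}+\coprod_{u\in U}Z(\up u). \]
A map $g$ sends $(u,z)$ to $(g(u),(g|_{\up u})_*z)$ if $g(u)$ is defined, and to $\bot$ otherwise. The counit $\xi$ sends $(u,z)$ to the image of $z$ along the inclusion $\up u\to U$. The comultiplication is $\delta(u,z)=(u,(u,z))$. Both send $\bot$ to $\bot$.

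For $A\in\D$, let $S_A(U)$ be the set of finite or infinite sequences $(u_0,a_0)(u_1,a_1)\cdots$ with $u_0\le u_1\le\cdots$ in $U$ and $a_i\in A(\up u_i)$. A map $g$ acts termwise and cuts the sequence before the first $u_i$ on which it is undefined. Splitting off the first term gives an isomorphism $S_A\cong L(S_A\times A)$.

\begin{lemma}\label{lem:L}
$L$ is a comonad on $\D$ that preserves limits of $\omega^\op$-chains. For every $A\in\D$, the functors $L(\Id\times A)$ and $\Id\times A$ have the canonical fixpoints $S_A$ and $A^\omega$, which are the limits of their terminal chains.
\end{lemma}

So the monad $Q=L^\op$ and the identity monad on $\D^\op$ have the coincidence property.

\subsection{A system that remembers its speed}

Let $W$ be the forest of nonempty finite sequences of natural numbers, ordered by prefix. It is not an object of $\For$. Let $P=\omega^\omega$, and write $p|n\in W$ for the prefix of $p\in P$ of length $n\geq1$. The \emph{weight} of $w=k_1\cdots k_n$ is $\|w\|=\sum_i(k_i+1)$. For a map of forests $\varphi\colon W\to U$ put
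\begin{align*}
P_\varphi&=\{p\in P\mid \varphi(p|n)\text{ is defined for all }n\},\\
\Esc(\varphi)&=\{p\in P_\varphi\mid \dep\varphi(p|n)\to\infty\}.
\end{align*}
Call $R\subseteq\Esc(\varphi)$ \emph{$\varphi$-fast} if there is a countable set $\mathcal H$ of functions $\omega\to\omega$ such that for each $p\in R$ some $h\in\mathcal H$ satisfies
\[ \big\|\,p|n\,\big\|\le h(\dep\varphi(p|n))\quad\text{for all but finitely many }n . \]
The $\varphi$-fast sets form a $\sigma$-ideal, that is, a nonempty family closed under subsets and countable unions. We allow a $\sigma$-ideal to contain the whole set.

Let $X(U)$ be the set of pairs $(\varphi,\I)$, where $\varphi\colon W\to U$ is a map of forests and $\I$ is a $\sigma$-ideal on $P_\varphi$ such that
\begin{equation}\label{eq:fast}
\text{for }R\subseteq\Esc(\varphi):\qquad R\in\I\iff R\text{ is $\varphi$-fast}.
\end{equation}
Put $g_*(\varphi,\I)=(g\circ\varphi,\ \{R\in\I\mid R\subseteq P_{g\circ\varphi}\})$. Thus $\I$ still records which sets were fast after $g$ has collapsed a branch to a point.

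The injections $\lambda(p)=0\,p$ and $\rho(p_0p_1\cdots)=(p_0+1)\,p_1\cdots$ split $P$ into two copies of itself. We define $f\colon X\times LX\to X$ as follows. Let $y=(\varphi'',\I'')\in X(U)$ and $\ell\in LX(U)$, with $\xi(\ell)=(\varphi',\I')$. Then $f(y,\ell)=(\varphi,\I)$, where $\varphi(0)=u$ if $\ell=(u,x)$, $\varphi(0)$ is undefined if $\ell=\bot$, and
\begin{gather*}
\varphi(0\,w)=\varphi'(w)\quad(w\in W),\qquad \varphi((k+1)\,v)=\varphi''(k\,v)\quad(k\in\omega,\ v\in\omega^*),\\
\I=\{R\subseteq P_\varphi\mid \lambda^{-1}R\in\I'\text{ and }\rho^{-1}R\in\I''\}.
\end{gather*}

\begin{lemma}\label{lem:X}
$X$ is an object of $\D$, and $f$ is a morphism of $\D$.
\end{lemma}

Let $e\colon X\to X+QX$ be $f$, regarded as a morphism of $\D^\op$.

\begin{proposition}\label{prop:differ}
If $c\colon X\to QX$ satisfies $c=[c,\id]\circ e$, then $c^\dagger\ne([\eta,\id]\circ e)^\dagger$.
\end{proposition}
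\begin{proof}
We first describe, in $\D$, the canonical solution $m^\dagger\colon L1\to X$ of an arbitrary $m\colon LX\to X$. It is the coalgebra morphism $(L1,\delta)\to S_1$ followed by the algebra morphism $h\colon S_1\to(X,m)$. Elements of $S_1(U)$ are just weakly increasing sequences in $U$. Let $\{*\}$ be the one-node forest, $q\colon\omega\to\{*\}$ the total map and $t\colon\omega\to\omega$ the successor map. The coalgebra morphism sends $*\in L1(\{*\})$ to $(*,*,\dots)=q_*(0,1,2,\dots)$. Hence $x=h(0,1,2,\dots)\in X(\omega)$ satisfies
\[ m^\dagger(*)=q_*x,\qquad x=m(0,t_*x). \]
As $q$ is total, $m^\dagger(*)$ has the same ideal as $x$. Write $x=(\varphi,\I)$, and note that $\xi(0,y)=y$ for $y\in X(\omega)$.

If $m$ is $[\eta,\id]\circ e$, then $m(\ell)=f(\xi(\ell),\ell)$, so $x=f(t_*x,(0,t_*x))$. This gives
\[ \varphi(0)=0,\qquad\varphi(0\,w)=\varphi(w)+1,\qquad\varphi((k+1)\,v)=\varphi(k\,v)+1 . \]
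By induction on weight, $\varphi(w)=\|w\|-1$. Thus $\Esc(\varphi)=P$ is $\varphi$-fast, and $P\in\I$.

If $m$ is $c$, then $m(\ell)=f(m(\ell),\ell)$, so $x=f(x,(0,t_*x))$. Now
\[ \varphi(0)=0,\qquad\varphi(0\,w)=\varphi(w)+1,\qquad\varphi((k+1)\,v)=\varphi(k\,v) , \]
and $\varphi(w)$ is the length of $w$ minus one. Again $\Esc(\varphi)=P$. Given functions $h_0,h_1,\dots$, define $p=p_0p_1\cdots$ by $p_n=\max_{k\le n}h_k(n)$. For all $n\ge k$,
\[ \big\|\,p|(n+1)\,\big\|>h_k(n)=h_k\big(\dep\varphi(p|(n+1))\big). \]
So $P$ is not $\varphi$-fast, and $P\notin\I$ by \eqref{eq:fast}. The two solutions therefore differ at $*$. \qed
\end{proof}

\begin{lemma}\label{lem:ind}
There are a small full subcategory $\C_0$ of $\D^\op$, containing $X$ and closed under $Q$ and finite coproducts, a locally presentable category $\C$ containing $\C_0$ as a full subcategory, and an accessible monad on $\C$ extending $Q$, with the following properties. This monad and $\Id$ have the coincidence property, and canonical solutions of morphisms in $\C_0$ are the same in $\C$ as in $\D^\op$.
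\end{lemma}

\begin{proof}[of Theorem~\ref{th:counter}]
Take $\C$ and $Q$ from Lemma~\ref{lem:ind}. For the first claim put $e'=[\eta\circ\inl,Q\inr]\circ e\colon X\to Q(X+X)$. Then $Q\nabla\circ e'=[\eta,\id]\circ e$, and $c=e'^\dagger$ satisfies $c=\hat c\circ e'=[c,\id]\circ e$. By Proposition~\ref{prop:differ}, $e'^{\dagger\dagger}\ne(Q\nabla\circ e')^\dagger$.

For the second claim, $F^*$ exists because $F=Q$ is accessible. We have $\bb e_\sim=([\eta,\id]\circ e)^\dagger$ and $\bb{\elim e}_\sim=(e^\ddagger)^\dagger$. Since $e^\ddagger=[e^\ddagger,\id]\circ e$, Proposition~\ref{prop:differ} applies again. \qed
\end{proof}

\begin{remark}
No other choice of solutions makes $Q$ a complete Elgot monad, since the canonical operator is the only uniform one~\cite{SP00,Uustalu}. Indeed, a uniform operator sends $e$ to $s\circ{!_e}$, where $s$ solves $\iota^{-1}$, and initiality determines $s$. It was known that the double dagger law is independent of the other axioms of Elgot monads~\cite{Gon23}. Theorem~\ref{th:counter} shows that it remains independent under the coincidence property.
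\end{remark}

\section{Discussion}

The theory of~\cite{BMSZ14} needs no order: once the canonical fixpoints exist, $\epsilon$-elimination is sound for the free monad and for its quotient semantics, and the free monad satisfies the double dagger law. The route suggested there, deducing the law from the coincidence for arbitrary monads, is closed by Theorem~\ref{th:counter}. Neither completeness, cocompleteness nor accessibility repairs it. What holds for every monad is Proposition~\ref{prop:half}.

For monads that are not free, Corollaries~\ref{cor:least} and~\ref{cor:quot} give sufficient conditions for the law, but we have no intrinsic characterisation. We also do not know whether the law can fail for a monad lifted to a Kleisli category over $\Sets$, the setting of~\cite{HJS07}.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:retract}]
1. An algebra on an object $(Z,p)$ of $\overline\C$ is a morphism $\alpha\colon GZ\to Z$ with $p\circ\alpha=\alpha=\alpha\circ Gp$. So $p$ is an algebra endomorphism of $(Z,\alpha)$, and $p\circ\fold_\alpha=\fold_\alpha$. Hence $\fold_\alpha$ is the unique algebra morphism into $(Z,p)$. Finality is dual.

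2. We write composition as juxtaposition. Let $\sigma\colon G\To H$ and $\rho\colon H\To G$ satisfy $\rho\sigma=\id$, and put $\pi=\sigma\rho$. Let $j\colon HJ\to J$ be a canonical fixpoint, and let $p\colon J\to J$ be the unique morphism with $pj=j\,\pi\,Hp$. It is also the coalgebra morphism from $\pi j^{-1}$ to $j^{-1}$, so the construction is self-dual. Since $pp$ satisfies the same equation, $p$ is idempotent. Split it as $p=mq$ with $qm=\id_K$, and put
\[ k=q\,j\,\sigma\,Gm\colon GK\to K,\qquad k'=Gq\,\rho\,j^{-1}m\colon K\to GK . \]
Then $qj=qpj=k\,Gq\,\rho$ and $kk'=qpm=\id$.

Given $\alpha\colon GZ\to Z$, let $h=\fold_{\alpha\rho}\colon J\to Z$. From $hpj=\alpha\rho\,Hh\,\pi\,Hp=\alpha\rho\,H(hp)$ we get $hp=h$. Hence $hmk=hj\,\sigma\,Gm=\alpha\,G(hm)$, so $hm$ is an algebra morphism. If $g\colon(K,k)\to(Z,\alpha)$ is any algebra morphism, then $gqj=\alpha\rho\,H(gq)$, so $gq=h$ and $g=hm$. Thus $k$ is initial and $k'=k^{-1}$. Dually, $k'$ is final. \qed
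\end{proof}

\section{Proofs of Section~\ref{sec:theory}}

\begin{proof}[of Proposition~\ref{prop:laws}]
For naturality, let $\theta_Z=[\eta\circ\inl,T\inr\circ g]^\sharp\colon T(Z+Y)\to T(Z+Y')$. Then $[\id,\eta]^\sharp\circ\theta_{TY'}=[\id,g]^\sharp$, and the claim follows from \eqref{eq:shift} and \eqref{eq:param}.

Uniformity for $v=\id$ is \eqref{eq:fusion}. For general $v$, first use naturality with $g=\eta\circ v$ to get $Tv\circ e^\dagger=(T(X+v)\circ e)^\dagger$.

For factorisation, $\gamma_Y$ is a $T(\Id+Y)$-algebra morphism from $[\id_{TY},\eta]^\sharp$ to $[\id_{T'Y},\eta']^\sharp\circ\gamma_{T'Y+Y}$. Now use \eqref{eq:fusion} and \eqref{eq:shift}. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:guard}]
Write $T=F^*$ and $o=[\eta,\tau]^{-1}\colon TY\to Y+FTY$. We first show that $o$ is a final coalgebra. For $c\colon X\to Y+FX$ put $c'=[\eta\circ\inr,\kappa\circ F\inl]\circ c$. As $\hat h\circ\kappa\circ F\inl=\tau\circ Fh$, the solutions of $c'$ are exactly the coalgebra morphisms $h\colon(X,c)\to(TY,o)$. So $c'^\dagger$ is such a morphism. For any such $h$, uniformity gives $c'^\dagger=o'^\dagger\circ h$. But $o'^\dagger$ is a coalgebra endomorphism of $o$, hence an endomorphism of the initial algebra $o^{-1}$, hence the identity. So $h=c'^\dagger$.

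Now let $e=[\eta\circ\inr,\tau]\circ e_0$ be guarded, and consider the coalgebra
\[ T(X+Y)\cong X+\big(Y+FT(X+Y)\big)\xrightarrow{\ [e_0,\id]\ }Y+FT(X+Y). \]
For every $s$ we have $\hat s\circ[\eta\circ\inr,\tau]=[\eta,\tau]\circ(Y+F\hat s)$. If $s$ solves $e$, it follows that $\hat s\circ\eta\circ\inl=s=[\eta,\tau]\circ(Y+F\hat s)\circ e_0$. These two equations say that $\hat s$ is a coalgebra morphism into $o$. So $\hat s$, and with it $s$, is unique. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:class}]
Write $T=F^*$. For $V\in\C$ put $\bot_V=(\eta_V)^\dagger\colon V\to T0$. By uniformity, $\bot_{V'}\circ u=\bot_V$ for all $u\colon V\to V'$. If $E\in\C$ and $v\colon T0\to E$, then
\[ T(Z+E)\cong(Z+E)+FT(Z+E)\xrightarrow{\ [\id,\ \inr\circ v\circ\bot]\ }Z+E \]
is therefore natural in $Z$, and it is a retraction of $\eta_{Z+E}$. So $\Id+E$ is a retract of $T(\Id+E)$.

An object $E'$ of $\overline\C$ that receives a morphism from $T0$ is a retract of some $E\in\C$, which then also receives one. So $\Id+E'$ is a retract of the extension of $T(\Id+E)$ to $\overline\C$, and Lemma~\ref{lem:retract} applies. \qed
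\end{proof}

\section{Proofs of Section~\ref{sec:quot}}

\begin{proof}[of Lemma~\ref{lem:L}]
Let $Z\in\D$. Clearly $LZ(\emptyset)=\{\bot\}$. For an exhaustion of $U$, a compatible family in the sets $LZ(U_n)$ is either constantly $\bot$, or eventually of the form $(u,z_n)$ with $u$ fixed. In the first case its only preimage is $\bot$. In the second, the $z_n$ are compatible for the exhaustion $\up u\cap U_n$ of $\up u$, so they come from a unique $z\in Z(\up u)$. Thus $LZ\in\D$.

Naturality of $\xi$ and $\delta$ and the comonad laws are immediate from the definitions; for $\xi$, note that a nowhere defined map factors through $\emptyset$ and so sends everything to $\bot$. The functor $L$ preserves connected limits, because these commute with coproducts in $\Sets$. So both functors of the statement preserve the limits of their terminal chains. These limits are $S_A$ and $A^\omega$, which are therefore final coalgebras.

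\emph{Initiality of $S_A$.} Let $\iota\colon L(S_A\times A)\to S_A$ be the inverse of the coalgebra structure, and let $\alpha\colon L(Z\times A)\to Z$ be an algebra in $\D$. The finite sequences form a subfunctor of $S_A$. On it, induction on length gives a unique natural transformation $h_0$ into $Z$ that satisfies the homomorphism equation. We claim that
\begin{center}
$(*)$\quad $h_0$ has a unique extension to a natural transformation $h\colon S_A\to Z$.
\end{center}
This suffices. Every homomorphism extends $h_0$. Conversely, $\alpha\circ L(h\times A)\circ\iota^{-1}$ also extends $h_0$, so it equals $h$.

Let $s=(u_i,a_i)_{i<\omega}\in S_A(U)$ be infinite. Let $K_s\in\For$ consist of a chain $k_0<k_1<\cdots$ with a fresh copy of $\up u_i$ attached immediately above each $k_i$. Let $q_s\colon K_s\to U$ send $k_i$ to $u_i$ and be the inclusion on each copy; it is monotone. Let $\tilde s=(k_i,\tilde a_i)_{i<\omega}$, where $\tilde a_i\in A(\up k_i)$ is the image of $a_i$ along the inclusion of the $i$-th copy. Then $(q_s)_*\tilde s=s$.

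The sets $K_{s,n}=K_s\setminus\up k_n$ exhaust $K_s$, and $(r_n)_*\tilde s$ is finite. So the compatible elements $h_0((r_n)_*\tilde s)$ determine a unique $z_s\in Z(K_s)$. Any extension of $h_0$ must satisfy $h(\tilde s)=z_s$, and hence $h(s)=(q_s)_*z_s$. This proves uniqueness, and we take the last formula as the definition of $h(s)$.

For naturality let $g\colon U\to V$ and $s'=g_*s$. If $s'$ is finite, of length $n$, then $g\circ q_s$ is undefined on $\up k_n$, so $g\circ q_s=g'\circ r_n$ for some $g'$. Hence
\[ g_*h(s)=g'_*h_0((r_n)_*\tilde s)=h_0(g_*s). \]
If $s'$ is infinite, let $\tilde g\colon K_s\to K_{s'}$ fix the $k_i$ and act as $g$ on the copies. Then $q_{s'}\circ\tilde g=g\circ q_s$ and $\tilde g_*\tilde s=\tilde s'$, and $\tilde g$ commutes with the maps $r_n$. So $\tilde g_*z_s=z_{s'}$, and $g_*h(s)=h(s')$. This proves $(*)$.

\emph{Initiality of $A^\omega$.} Call $s=(a_i)_{i<\omega}$ finite if almost all $a_i$ are $\bot$. An algebra $\alpha\colon Z\times A\to Z$ satisfies $\alpha(\bot,\bot)=\bot$. So the homomorphism equation and $h_0(\bot,\bot,\dots)=\bot$ determine a natural $h_0$ on finite sequences, and again it suffices to prove $(*)$.

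For any $s\in A^\omega(U)$, let $K_s$ be the disjoint union of $\omega$ copies of $U$, let $K_{s,n}$ consist of the first $n$ copies, and let $q_s$ be the codiagonal. Let $\tilde s$ place $a_i$ in the $i$-th copy. Define $z_s$ and $h(s)$ as before; this is again forced. For finite $s$ we get $z_s=h_0(\tilde s)$, so $h$ extends $h_0$. Naturality follows as in the second case above, with $\tilde g$ acting as $g$ on every copy. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:X}]
\emph{Functoriality.} We must show that $g_*$ preserves \eqref{eq:fast}. Let $R\subseteq\Esc(g\circ\varphi)$. Then $R\subseteq\Esc(\varphi)$, and it suffices to prove that $R$ is $\varphi$-fast iff it is $(g\circ\varphi)$-fast.

For $p\in R$, the nodes $\varphi(p|n)$ lie on a unique branch $\beta$ of $U$. The function $\chi_\beta(i)=\dep g(\beta_i)$ is total, monotone and unbounded, and
\[ \dep g(\varphi(p|n))=\chi_\beta(\dep\varphi(p|n)). \]
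If $\mathcal H$ witnesses that $R$ is $(g\circ\varphi)$-fast, the functions $h\circ\chi_\beta$ witness that it is $\varphi$-fast. If $\mathcal H$ witnesses that $R$ is $\varphi$-fast, the functions $m\mapsto\max\{h(i)\mid\chi_\beta(i)\le m\}$, with $\max\emptyset=0$, witness that it is $(g\circ\varphi)$-fast. Both families are countable, because $U$ has countably many branches.

\emph{Limits.} The set $X(\emptyset)$ is a singleton. Let $(\varphi_n,\I_n)\in X(U_n)$ be compatible for an exhaustion of $U$. Then $\varphi=\bigcup_n\varphi_n$ is the unique map with $r_n\circ\varphi=\varphi_n$ for all $n$. Put $R_\infty=P_\varphi\setminus\bigcup_nP_{\varphi_n}$. If $p\in P_\varphi\setminus\Esc(\varphi)$, the nodes $\varphi(p|k)$ form a finite set, which lies in some $U_n$. Hence $R_\infty\subseteq\Esc(\varphi)$.

A $\sigma$-ideal is determined by its restrictions to countably many sets covering $P_\varphi$. So the only possible ideal is
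\[ \I=\{R\subseteq P_\varphi\mid R\cap P_{\varphi_n}\in\I_n\text{ for all }n,\text{ and }R\cap R_\infty\text{ is $\varphi$-fast}\}. \]
This is a $\sigma$-ideal, and it restricts to $\I_n$ by compatibility. It satisfies \eqref{eq:fast}, because $\Esc(\varphi_n)=\Esc(\varphi)\cap P_{\varphi_n}$ and the $\varphi_n$-fast and $\varphi$-fast subsets of this set are the same.

\emph{The morphism $f$.} In the notation of its definition, $\varphi'$ takes values in $\up u$ if $\ell=(u,x)$ and is nowhere defined if $\ell=\bot$. So $\varphi$ is a map of forests. We have $P_\varphi=\lambda P_{\varphi'}\cup\rho P_{\varphi''}$, and likewise for $\Esc$. Furthermore,
\[ \varphi\big(\lambda(p)|(n+1)\big)=\varphi'(p|n),\qquad\varphi\big(\rho(p)|n\big)=\varphi''(p|n), \]
and in both cases the prefix on the left has weight $\|\,p|n\,\|+1$. So $R\subseteq\Esc(\varphi)$ is $\varphi$-fast iff $\lambda^{-1}R$ is $\varphi'$-fast and $\rho^{-1}R$ is $\varphi''$-fast. This gives \eqref{eq:fast}. Finally, $f$ is natural because $\xi$ is natural and $g_*$ acts by composing maps with $g$ and restricting ideals. \qed
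\end{proof}

\begin{proof}[of Lemma~\ref{lem:ind}]
Let $\C_0$ be a small full subcategory of $\D^\op$ that contains $X$ and is closed under $Q$ and countable colimits; it is obtained in $\omega_1$ closure steps. By Lemma~\ref{lem:L}, for $T\in\{Q,\Id\}$ and $Y\in\C_0$, the canonical fixpoint of $T(\Id+Y)$ is the colimit of the initial $\omega$-chain, and the functor preserves this colimit. In particular it lies in $\C_0$.

Let $\C$ be the free completion of $\C_0$ under $\aleph_1$-filtered colimits. By~\cite[Ch.~1]{AR94}, $\C$ is locally $\aleph_1$-presentable, its $\aleph_1$-presentable objects are those of $\C_0$ up to isomorphism, and the embedding preserves countable colimits. The monad $Q$ extends to a monad on $\C$ that preserves $\aleph_1$-filtered colimits.

Fix $T\in\{Q,\Id\}$, and write $Y\in\C$ as an $\aleph_1$-filtered colimit of objects $Y_i\in\C_0$. Put $G=T(\Id+Y)$ and $G_i=T(\Id+Y_i)$. Let $\iota_i\colon G_iI_i\to I_i$ be the canonical fixpoint in $\C_0$, which is functorial in $i$, and put $I=\colim_iI_i$. Then $GI=\colim_iG_iI_i$ and $G^n0=\colim_iG_i^n0$. Interchanging colimits shows that $I$ is the colimit of the initial $\omega$-chain of $G$ and that $G$ preserves it. So $\iota=\colim_i\iota_i$ is an initial algebra.

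Let $c\colon Z\to GZ$ with $Z\in\C_0$. As $Z$ is $\aleph_1$-presentable, $c$ factors through some $c_i\colon Z\to G_iZ$. Then $!_{c_i}$, followed by $I_i\to I$, is a coalgebra morphism into $\iota^{-1}$. Any two such morphisms factor through a common $I_j$. For $j$ large enough, both factors are coalgebra morphisms from the induced coalgebra $c_j$ to $\iota_j^{-1}$, so they are equal.

Ad\'amek and Porst~\cite{AP04} proved that, for an uncountable regular cardinal $\lambda$ and a $\lambda$-accessible endofunctor of a locally $\lambda$-presentable category, every coalgebra is a $\lambda$-filtered colimit of coalgebras with $\lambda$-presentable carriers. Hence every $G$-coalgebra has a unique morphism into $\iota^{-1}$, and $\iota$ is a canonical fixpoint. For $Y\in\C_0$ it is the one computed in $\D^\op$, so canonical solutions are unchanged. \qed
\end{proof}

\end{document}
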